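\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sz}[1]{\lVert#1\rVert}

\begin{document}
\title{An elementary proof that $\inf(M\setminus L)=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lagrange spectrum $L$ and the Markov spectrum $M$ agree below $3$. Erazo, Lima, Matheus, Moreira and Vieira proved that they differ in every interval $(3,3+\varepsilon)$, by showing that the Hausdorff dimension of $(M\setminus L)\cap(3,3+\varepsilon)$ is asymptotically at least half of that of $M\cap(3,3+\varepsilon)$.

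We give a short, self-contained proof of their dimension estimate, with the same main term and the same error term. It uses periodic continued fractions whose period contains a bounded number of $2$'s. This allows us to replace the Baker--W\"ustholz theorem by an inequality for four powers of the golden mean, and the entropy estimates by a count of lattice points in simplices.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lagrange spectrum} $L$ is the set of finite values of
\[
\limsup_{q\to\infty}\ \frac{1}{q\min_{p\in\ZZ}|qx-p|},\qquad x\in\RR\setminus\QQ,
\]
and the \emph{Markov spectrum} $M$ is the set of finite values of
\[
\sup_{(x,y)\in\ZZ^2\setminus\{(0,0)\}}\frac{1}{|ax^2+bxy+cy^2|},\qquad a,b,c\in\RR,\quad b^2-4ac=1.
\]
By Markov's theorem \cite{Markov}, the two sets meet $(0,3)$ in the same sequence, which increases to $3$. Freiman \cite{Freiman} found the first points of $M\setminus L$, near $3.11$. Lima, Matheus, Moreira and Vieira \cite{LMMV} found four smaller ones and gave evidence that $M\setminus L$ accumulates at $3$. Together with Erazo, they later proved that it does.

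\begin{theorem}[\cite{ELMMV}]\label{t.inf}
The set $M\setminus L$ meets $(3,3+\varepsilon)$ for every $\varepsilon>0$. Hence $\inf(M\setminus L)=3$.
\end{theorem}

The purpose of this article is to give a simpler proof of this result and of its quantitative form, Theorem \ref{t.dim} below, which is the main theorem of \cite{ELMMV}.

\subsection{Perron's description of the spectra}
For $\theta=(\theta_i)_{i\in\ZZ}\in(\NN^*)^{\ZZ}$, put
\[
\lambda_i(\theta):=[\theta_i;\theta_{i+1},\theta_{i+2},\dots]+[0;\theta_{i-1},\theta_{i-2},\dots],\qquad m(\theta):=\sup_{i\in\ZZ}\lambda_i(\theta).
\]
We use three classical facts about the spectra, all found in \cite{CF}:
\begin{itemize}
\item $M$ is the set of finite values of $m(\theta)$;
\item $L$ is the closure of $\{m(\theta):\theta\text{ is periodic}\}$;
\item if $m(\theta)\le\sqrt{12}$, then $\theta\in\{1,2\}^{\ZZ}$.
\end{itemize}

\subsection{The dimension of $M\setminus L$ near $3$}
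Let $\varphi=(1+\sqrt5)/2$, let $c_0=-\log\log\varphi^2$, and let $W$ be Lambert's function, the inverse of $x\mapsto xe^x$. Moreira \cite{Moreira} proved that $L\cap(3,3+\varepsilon)$ and $M\cap(3,3+\varepsilon)$ have the same positive Hausdorff dimension. Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite{EGMR} showed that this dimension is asymptotic to $2W(e^{c_0}|\log\varepsilon|)/|\log\varepsilon|$ as $\varepsilon\to0$. We do not use these results, but they show that the following lower bound is asymptotically one half of the dimension of the spectra.

\begin{theorem}[\cite{ELMMV}]\label{t.dim}
For all sufficiently small $\varepsilon>0$,
\[
\dim_H\big((M\setminus L)\cap(3,3+\varepsilon)\big)\ge\frac{W(e^{c_0}|\log\varepsilon|)}{|\log\varepsilon|}-O\left(\frac{\log|\log\varepsilon|}{|\log\varepsilon|^2}\right).
\]
\end{theorem}

Since $W(x)=\log x-\log\log x+o(1)$, the right-hand side equals
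\[
\frac{\log|\log\varepsilon|-\log\log|\log\varepsilon|+c_0+o(1)}{|\log\varepsilon|}.
\]
This is positive for small $\varepsilon$, so Theorem \ref{t.inf} follows.

\subsection{Outline of the proof of Theorem \ref{t.dim}}
We follow the method of Freiman \cite{Freiman}, Flahive \cite{Flahive} and Matheus--Moreira \cite{MM}. One looks for a word $w$ of odd length with two properties. \emph{Local uniqueness} says that a sequence whose Markov value is close to $m(\overline w)$ contains a long piece of $\overline w$. \emph{Self-replication} says that this piece then continues periodically to the left. Together they isolate $m(\overline w)$ in $L$, and by changing $\overline w$ on the right one obtains a Cantor set in $M\setminus L$.

From \cite{ELMMV} we take the shape of the word, $w=221^{s_1}221^{s_2}\cdots$ with a unique smallest exponent $s_1=n$, which is odd. We also take from there the Cantor set attached on the right, and the idea of finding $w$ by showing that such words outnumber their rivals, that is, the sequences of other shapes with Markov value close to $3$. In that paper the period has about $(\log n)^2$ runs of $1$'s. The rivals are counted with the renormalization theory of \cite{EGMR}, and the Markov values of different words are separated by linear forms in logarithms.

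Here the period has $2k$ runs, where $k$ is an absolute constant, and the total excess $\sum(s_i-n)$ is a fraction of $n$. A change in the $i$-th run to the right of the origin can then be compensated only by a change in the $i$-th run to the left. The two changes carry the same constant factor, so one only has to compare four powers of $-\varphi^{-2}$ (Proposition \ref{p.sep}).

The price is that there are only about $n^{2k-1}$ words $w$, so the count of rivals cannot lose any power of $n$. We show that a rival is made of boundedly many periodic blocks (Lemma \ref{l.chain}). If their period is small, the mirror symmetry around the origin places a junction of two blocks next to the origin and almost fixes the length of one of them. This leaves $2k-1$ parameters, as for $w$, but each has a smaller range, and for large $k$ the words $w$ win (Proposition \ref{p.count}).

The proof of Lemma \ref{l.chain} is a finite version of the reduction of exponents in Markov's theory, for which see \cite{Series,Reutenauer,Bombieri}. Restrictions on neighboring exponents of the kind we prove along the way appear in \cite[Section 4]{EGMR}.

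\subsection{Organization of the paper}
Section \ref{s.prelim} contains the basic estimates and the count of rivals. Section \ref{s.proj} separates the values of sequences made of long runs of $1$'s. In Section \ref{s.main} we choose $w$ and prove Theorem \ref{t.dim}.

\section{Preliminaries}\label{s.prelim}

\subsection{Notation}
Throughout, $k$ is a large fixed integer and $n$ is an odd integer, sufficiently large in terms of $k$. The constants implied by $O$, $\gg$ and $\asymp$ are positive and absolute, unless a subscript indicates otherwise. The symbol $o(\cdot)$ refers to $n\to\infty$ with $k$ fixed. We set
\[
\tau=\varphi^{-2},\qquad \rho=-\tau,\qquad \psi(x)=\frac{x-\varphi^{-1}}{x+\varphi},
\]
\[
c=-\sqrt5\,\psi([0;2,2,\overline1])>0,\qquad \delta=c\tau^n=-c\rho^n .
\]

Words are written with the digits $1$ and $2$ unless stated otherwise. We denote by $|w|$ the length of $w$, by $w^T$ its transpose (reversal), by $w^s$ its $s$-fold repetition and by $\overline w$ its infinite repetition. A \emph{run} is a maximal string of equal symbols.

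\subsection{Some facts about continued fractions}
The \emph{size} of a finite word $w$ is $\sz w:=\log_\varphi q(w)$, where $q(w)$ is the denominator of $[0;w]$. Euler's rule gives $q(w^T)=q(w)$ and $q(v)q(w)\le q(vw)\le2q(v)q(w)$. Together with the recurrence for denominators, this yields
\begin{equation}\label{e.size}
\sz v+\sz w\le\sz{vw}\le\sz v+\sz w+2,\qquad |w|-1\le\sz w\le2|w|,\qquad \sz{1^s}\le s .
\end{equation}
In particular, if $w$ is a concatenation of $N$ digits $1$ and $j$ pairs $22$, then
\begin{equation}\label{e.ones}
N-1\le\sz w\le N+8j .
\end{equation}

Infinite continued fractions $[0;R]$ with digits $1$ and $2$ lie in $(1/3,3/4)$. The derivative of $t\mapsto[0;w,t]$ on $[1,3]$ has sign $(-1)^{|w|+1}$ and modulus $\asymp q(w)^{-2}$. Hence, whatever the omitted digits are,
\begin{equation}\label{e.compare}
(-1)^{|w|}\big([0;w1\cdots]-[0;w2\cdots]\big)\asymp\tau^{\sz w}.
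\end{equation}

A \emph{cut} of $\theta$ is a way of writing $\theta$ or $\theta^T$ as $S^T22|11R$ with $R,S$ infinite words. Its \emph{value} is $\lambda_i$ at the digit $2$ next to the bar. By the identity $[2;2S]+[0;11S]=3$, the value equals
\begin{equation}\label{e.cut}
3+[0;11R]-[0;11S].
\end{equation}
When we write $\theta=S^T22|11R$, the digit $2$ next to the bar is $\theta_0$.

We call $\theta$ \emph{admissible} if it is periodic, not constant, and $m(\theta)\le3+2\delta$. Such a sequence does not contain $121$, which gives some $\lambda_i>2+\frac47+\frac47$. It does not contain $212$ either, since $2212$ gives some $\lambda_i>2+\frac7{10}+\frac4{11}>3.06$. Moreover $\lambda_i<3$ at a digit $1$ and at the middle of $222$. So every $\lambda_i(\theta)>3$ is the value of a cut.

Consider a cut with $[0;R]>[0;S]$, and let $z$ be the longest common prefix of $R$ and $S$. By \eqref{e.compare} and \eqref{e.cut}, its value exceeds $3$ by an amount $\asymp\tau^{\sz z}$. Thus there is an absolute constant $A_0\geq 0$ such that, at every cut of an admissible sequence,
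\begin{equation}\label{e.markov}
[0;R]>[0;S]\quad\Longrightarrow\quad\sz z\ge n-A_0 .
\end{equation}

\subsection{A Gauss--Cantor set with long runs of $1$'s}
Let
\[
K_n:=\big\{[0;\gamma_1\gamma_2\cdots]:\gamma_i\in\{1,\,221^{n+1}\}\text{ for all }i\big\}.
\]

\begin{lemma}\label{l.dim}
With $N=n+9$, we have $\dim_HK_n\ge e^{c_0}W(N)/N$.
\end{lemma}

\begin{proof}
Define $t>0$ by $e^{-t}+e^{-Nt}=1$. Then $e^{-Nt}\le t$, so $Nte^{Nt}\ge N$ and $t\ge W(N)/N$. Choose the $\gamma_i$ independently, equal to $1$ with probability $e^{-t}$ and to $221^{n+1}$ with probability $e^{-Nt}$. This defines a measure $\nu$ on $K_n$. By \eqref{e.ones}, the cylinder of $v=\gamma_1\cdots\gamma_j$ has measure at most $e^{-t\sz v}$.

Let $E\subset K_n$ have at least two points, and let $z$ be the longest common prefix of their expansions. Then $\operatorname{diam}E\gg\tau^{\sz z}$ by \eqref{e.compare}. The word $z$ consists of a word $v$ as above and at most $n+2$ more digits, so $\nu(E)=O_n(e^{-t\sz z})=O_n\big((\operatorname{diam}E)^{e^{c_0}t}\big)$. Summing over any cover of $K_n$ gives $\dim_HK_n\ge e^{c_0}t$.
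\end{proof}

\subsection{Chains of periodic blocks}
Put $A=A_0+6$. For a word $u$ with $|u|\ge2$, let $\ell(u)$ be the least even $\ell\ge0$ such that
\[
\sz{u^{\ell/2}}\ge n-A|u| .
\]
Note that $n-O(1)\le\ell(11)\le n$. An integer $s\ge0$ is \emph{short} (for $u$) if $s<\ell(u)$, and \emph{long} otherwise. Two integers $s,s'\ge0$ are \emph{compatible} (for $u$) if
\begin{equation}\label{e.rule}
s\text{ short}\quad\Longrightarrow\quad s'\le s+2(-1)^s,
\end{equation}
and the same holds with $s$ and $s'$ exchanged. \emph{A short member of a compatible pair is even.} Indeed, if $s$ were short and odd, then $s'\le s-2$ would be short, and $s\le s'+2(-1)^{s'}$ would force $s'$ to be even and equal to $s-2$.

\begin{lemma}\label{l.runs}
Let $\{d,d'\}=\{1,2\}$ and $s,s'\ge0$. If $d'd^sd'd'd^{s'}d'$ occurs in an admissible sequence, then $s$ and $s'$ are compatible for $u=dd$.
\end{lemma}

\begin{proof}
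By symmetry it suffices to prove \eqref{e.rule}. Suppose that it fails. If $s$ is odd, then $s\ge3$ and $s'>s-2$. The cut between $d^s$ and $d'd'$ then has $R=z2\cdots$ and $S=z1\cdots$ with $z=d^{s-2}$. If $s$ is even, then $s'-2>s$. The cut between $d'd'$ and $d^{s'}$ then has $R=z1\cdots$ and $S=z2\cdots$ with $z=d^s$. In both cases $[0;R]>[0;S]$ and $\sz z\le\sz{u^{\lfloor s/2\rfloor}}+4<n-A_0$, contrary to \eqref{e.markov}.
\end{proof}

An \emph{alphabet} is a pair of words $(\alpha,\beta)$ obtained from $(22,11)$ by a finite sequence of moves $(\alpha,\beta)\mapsto(\alpha\beta,\beta)$ and $(\alpha,\beta)\mapsto(\alpha,\beta\alpha)$. Euclid's algorithm recovers the moves from $(|\alpha|,|\beta|)$, so at most $h$ alphabets have $|\alpha\beta|=h$.

\begin{definition}
A \emph{$u$-chain} with \emph{exponents} $s_0,\dots,s_j\ge0$ is a word of one of the following two kinds.
\begin{itemize}
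\item For $u=dd$, where $\{d,d'\}=\{1,2\}$, it is $d^{s_0}d'd'd^{s_1}d'd'\cdots d'd'd^{s_j}$. Its \emph{blocks} are the words $d^{s_i}$.
\item For $u=\alpha\beta$, where $(\alpha,\beta)$ is an alphabet, it is a product $B_0\cdots B_j$ of \emph{blocks}. Here $B_i$ is an alternating product of $s_i+1$ letters $\alpha,\beta$, and $B_{i+1}$ begins with the letter with which $B_i$ ends.
\end{itemize}
The blocks and exponents with $0<i<j$ are \emph{interior}. The chain is \emph{regular} if adjacent interior exponents are compatible for $u$.
\end{definition}

A block with exponent $s$ has period $|u|$ and contains $u^{\lfloor s/2\rfloor}$. The place where one block gives way to the next is called a \emph{junction}. When we choose $u=\alpha\beta$ below, we mean that we choose the alphabet.

\begin{lemma}\label{l.long}
Let $|u|\le4n/k^2$. Suppose that a regular $u$-chain of size at most $(2k+4)n$ has a long interior exponent. Then it has at most $3k+1$ blocks. Moreover, each interior block $B$ has exponent $\ell(u)-6k+e$ with $e\ge0$, and
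\begin{equation}\label{e.block}
\sz B\ge n-7k|u|+\tfrac12e\sz u .
\end{equation}
\end{lemma}

We call $e$ the \emph{excess} of $B$.

\begin{proof}
We have $\ell(u)>6k$, because $\sz{u^{3k}}\le6k|u|<n-A|u|$. A block with exponent $\ell(u)-6k+e$, $e\ge0$, contains $u^{\ell(u)/2-3k}u^{\lfloor e/2\rfloor}$. By \eqref{e.size} its size is at least $n-A|u|-6k|u|-2+\lfloor e/2\rfloor\sz u$. As $k$ is large, this implies \eqref{e.block}, and the size is at least $0.9n$.

By \eqref{e.rule}, an interior exponent at distance $i$ from the long one is at least $\ell(u)-2i$. If there were $3k$ or more interior blocks, then $3k$ consecutive ones including the long one would have total size at least $2.7kn>(2k+4)n$. So there are fewer, and all interior exponents are at least $\ell(u)-6k$.
\end{proof}

\begin{lemma}\label{l.chain}
Let $x$ be a subword of an admissible sequence, with $n\le\sz x\le(2k+3)n$, that does not contain $1^{\ell(11)}$. Then there is $u$ with $|u|\le4n/k^2$ such that, after adding or deleting at most $|u|$ digits at each end, $x$ becomes a regular $u$-chain with at most $k^3+1$ blocks. If $u=11$, all its exponents are short.
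\end{lemma}

\begin{proof}
All chains in this proof will satisfy the bounds on $|u|$ and on the size in Lemma \ref{l.long}. Therefore, if one of them is regular and has more than $k^3+1$ blocks, its interior exponents are short, and hence even.

\smallskip
\noindent\textbf{Step 1: the chains with $|u|=2$.}
The runs of $1$'s that do not touch the ends of $x$ are short, so they have even length by Lemma \ref{l.runs}. Deleting at most one $1$ at each end, we get a $22$-chain, which is regular by the same lemma. We are done unless it has more than $k^3+1$ blocks. In that case its interior exponents are even. Deleting at most one $2$ at each end, we get a product $x'$ of pairs $22$ and $11$ with more than $k^3$ pairs $11$. This is a regular $11$-chain with short exponents, so we are done unless it also has more than $k^3$ pairs $22$.

\smallskip
\noindent\textbf{Step 2: the inductive hypothesis.}
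For an alphabet $(\alpha,\beta)$, let $u=\alpha\beta$ and let $F$ be the substitution $a\mapsto\alpha$, $b\mapsto\beta$. We consider words $v$ in the letters $a,b$ such that:
\begin{enumerate}
\item[(i)] each letter occurs more than $k^3$ times in $v$;
\item[(ii)] $x'\sigma'=\sigma F(v)$ for some words $\sigma,\sigma'$ of length at most $|u|-4$;
\item[(iii)] there is a word $p$ with $|p|\le|u|$ such that $\sz{pF(y)}\ge n-A_0$ whenever $v$ contains $a\,y^Tab\,y\,b$ or $b\,y^Tba\,y\,a$.
\end{enumerate}
Step 1 provides such a $v$ for the alphabet $(22,11)$, with $\sigma,\sigma',p$ empty: property (iii) is a case of \eqref{e.markov}. In general, (i) and (ii) give $k^3|u|\le|x|+|u|$, so $|u|\le4n/k^2$.

Splitting $v$ in the middle of every $aa$ and $bb$ makes $F(v)$ a $u$-chain. We claim that it is regular. Suppose that adjacent interior exponents $s,s'$ violate \eqref{e.rule}. We look for one of the patterns in (iii). The set of these patterns is invariant under transposition and under exchange of the letters. So we may assume that the junction is $aa$, and put the block with exponent $s$ on either side of it.
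\begin{itemize}
\item If $s$ is odd, put this block on the right. It equals $ab\,y$ with $y=(ab)^{(s-1)/2}$, and it is followed by $b$. The left block has at least $s$ letters, so it ends with $a\,y^T$.
\item If $s$ is even, put this block on the left. It equals $y=y^T=(ab)^{s/2}a$, and it is preceded by $a$. The right block has at least $s+4$ letters, so it begins with $ab\,y\,b$.
\end{itemize}
In all cases $v$ contains a pattern for which $F(y)$ is a subword of $u^{\lfloor s/2\rfloor+1}$. Since $s$ is short, $\sz{pF(y)}\le\sz{u^{\lfloor s/2\rfloor}}+4|u|+4<n-A_0$. This contradicts (iii) and proves the claim.

\smallskip
\noindent\textbf{Step 3: the reduction.}
If the chain $F(v)$ has at most $k^3+1$ blocks, we are done. Otherwise its interior exponents are even, so each interior block begins and ends with the same letter, and all junctions are alike. By symmetry, assume that $v$ contains no $aa$. It then contains $bb$ more than $k^3$ times.

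Let $v'$ be obtained by deleting one letter from each run of $b$'s in $v$. We check (i)--(iii) for $v'$ and the alphabet $(\alpha\beta,\beta)$, whose substitution is $F\circ f$ with $f(a)=ab$ and $f(b)=b$. The number of $a$'s is unchanged, and $v'$ has one $b$ for each occurrence of $bb$ in $v$. This gives (i). Next,
\[
v\,b^{j}=b^{i}f(v'),
\]
where $i=1$ if $v$ begins with $b$, $j=1$ if $v$ ends with $a$, and $i,j$ are $0$ otherwise. This gives (ii). It also shows that if $v'$ contains $gzg'$, where $g,g'$ are letters, then $v$ contains $g\,bf(z)\,g'$. Put $\tilde y=bf(y)$. Then $\tilde y^T=bf(y^T)$, so
\[
bf(y^Tab\,y)=\tilde y^Tab\,\tilde y,\qquad bf(y^Tba\,y)=\tilde y^Tba\,\tilde y .
\]
Thus a pattern in $v'$ built on $y$ yields a pattern in $v$ built on $\tilde y$. As $pF(\tilde y)=p\beta F(f(y))$, property (iii) holds for $v'$ with $p\beta$ in place of $p$.

Since $|v'|<|v|$, the process stops after finitely many reductions.
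\end{proof}

\subsection{Counting the rival combinatorics}
Call $\theta=S^T22|11R$ \emph{critical} if it is admissible and $\lambda_0(\theta)\ge3+\delta/2$. For $t>0$, let $\theta[t]$ be the finite word $S_t^T22|11R_t$, with its bar, where $R_t$ and $S_t$ are the shortest prefixes of $R$ and $S$ of size at least $tn$. A \emph{rival} is a critical sequence $\theta$ such that $\theta[k+1]$ does not contain $1^{\ell(11)}$. Its \emph{core} is $\theta[k+\frac14]$. Put
\[
\mathcal N:=\frac{(n/5)^{2k-1}}{k!\,(k-1)!}.
\]

\begin{proposition}\label{p.count}
The number of cores of rivals is $O\big(k(5/6)^{2k}\big)\mathcal N$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l.chain} to $x=\theta[k+1]$. The resulting $u$-chain contains the core and extends beyond it on both sides. There are $O(n^2)$ choices of $u$ and $O_k(n)$ positions of the bar in the chain. Given $u$, the exponents determine at most two chains.

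\smallskip
\noindent\textbf{Case 1: all interior exponents are short.}
Adjacent interior exponents differ by at most $2$. So the first two exponents and the last one determine the others up to $O_k(1)$ choices. This gives $O_k(n^6)=o(\mathcal N)$ cores.

\smallskip
\noindent\textbf{Case 2: some interior exponent is long, and $|u|>\sqrt n$.}
By Lemma \ref{l.long} there are at most $3k+1$ exponents, and each is $O_k(\sqrt n)$. This gives $O_k(n^{3+(3k+1)/2})=o(\mathcal N)$ cores, since $k>9$.

\smallskip
\noindent\textbf{Case 3: some interior exponent is long, and $h:=|u|\le\sqrt n$.}
Here $u\ne11$. Since $\sz{22}=\log_\varphi5>3$ and all other $u$ have $h\ge4$, we get
\begin{equation}\label{e.u}
\sz u\ge\max\{3,h-1\}.
\end{equation}
As $\lambda_0(\theta)-3\asymp\tau^n$, the longest common prefix $z$ of $R$ and $S$ has size $n+O(1)$. With $j=|z|+3$, we have
\[
\theta_i=\theta_{1-i}\quad(3\le i<j),\qquad\theta_j\ne\theta_{1-j}.
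\]
If $\theta_{-h}\cdots\theta_{h+1}$ lay in one block, we would get $1=\theta_1=\theta_{h+1}=\theta_{-h}=\theta_0=2$. So there is a junction within $O(h)$ digits of the bar. Next, $\theta_{j-h}=\theta_{1-j+h}$, so either $\theta_j\ne\theta_{j-h}$ or $\theta_{1-j}\ne\theta_{1-j+h}$. Hence one of the two blocks at this junction has size at most $n+O(h)$. This block lies in the core, and its excess is $O(k)$ by \eqref{e.block}.

Fix $u$. Fix also the position of the junction, its type ($\alpha\alpha$ or $\beta\beta$, if $u=\alpha\beta$), the side of the block just found, and its excess. Given $u$, this amounts to $O(kh)$ choices. On each side of the junction, list the excesses $e_1,\dots,e_r$ of the successive blocks contained in the core. These blocks are interior. The two lists determine the core, because on each side the next block continues periodically up to the end of the core.

Put $D=n/(2\sz u)\ge\sqrt n/4$. By \eqref{e.block}, uniformly in $u$,
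\[
rn+\tfrac12(e_1+\dots+e_r)\sz u\le\big(k+\tfrac14+o(1)\big)n .
\]
Hence $r\le k$ and $e_1+\dots+e_r\le(4(k-r)+1+o(1))D$. The lists with $r=k$ number at most $(1+o(1))D^k/k!$, and the shorter ones number $O_k(D^{k-1})$. On the side where $e_1$ is fixed, there are likewise at most $(1+o(1))D^{k-1}/(k-1)!$ lists. So each $u$ contributes $O(kh)(5D/n)^{2k-1}\mathcal N$ cores. There are at most $h$ choices of $u$ of length $h$. By \eqref{e.u}, the total is
\[
O(k)\,\mathcal N\sum_{h\ge2}h^2\left(\frac{5}{2\max\{3,h-1\}}\right)^{2k-1}=O\big(k(5/6)^{2k}\big)\mathcal N.\qedhere
\]
\end{proof}

From now on $k$ is fixed so large that there are at most $\mathcal N/20$ cores of rivals for all large $n$.

\section{Projections of Cantor sets}\label{s.proj}

Put $n_0=\ell(11)-12k$, so that $n_0=n-O_k(1)$. We call $\theta$ \emph{standard} if
\[
\theta=\cdots221^{s_{-1}}221^{s_0}22|1^{s_1}221^{s_2}22\cdots,
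\]
where this form is required only for the exponents $s_j$ with $|j|\le4k+1$, and these are all at least $n_0$.

\begin{lemma}\label{l.standard}
A critical sequence that is not a rival is standard.
\end{lemma}

\begin{proof}
Some run of $1$'s of length at least $\ell(11)$ meets $\theta[k+1]$. Since $121$ does not occur, Lemma \ref{l.runs} shows inductively that the next $6k$ runs of $1$'s on either side of it are separated by pairs $22$, and that the $i$-th of them has length at least $\ell(11)-2i\ge n_0$. At most $k+1$ of them lie between the first run and the bar.
\end{proof}

By \eqref{e.cut}, the value $\lambda_0$ of a standard sequence is the image of a pair of continued fractions under the projection $(X,X')\mapsto3+X-X'$. We first describe how each coordinate depends on the exponents.

\begin{lemma}\label{l.affine}
There is an absolute constant $\kappa\ne0$ with the following property. Let $1\le i\le4k$, let $s_1,\dots,s_i,s_i'\ge n_0$, and let
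\begin{align*}
X&=[0;1^{s_1}22\cdots1^{s_{i-1}}22\,1^{s_i}22\,1^{n_0}\cdots],\\
X'&=[0;1^{s_1}22\cdots1^{s_{i-1}}22\,1^{s_i'}22\,1^{n_0}\cdots].
\end{align*}
Then
\[
X-X'=-c\kappa^{i-1}\rho^{s_1+\dots+s_{i-1}}\big(\rho^{s_i}-\rho^{s_i'}\big)+O_k\big(\tau^{(i+1)n}\big).
\]
\end{lemma}

\begin{proof}
We have $\psi(1/(1+x))=\rho\,\psi(x)$. So, in the coordinate $y=\psi(x)$, prefixing the digit $1$ to a continued fraction is multiplication by $\rho$. Prefixing $22$ is a M\"obius map $G$, smooth on $\psi([0,1])$, with $G(0)=-c/\sqrt5$. Let $\kappa=G'(0)$.

A continued fraction beginning with $1^{n_0}$ has $y=O_k(\tau^n)$. For two such points $y,y'$,
\[
G(y)=G(0)+O_k(\tau^n),\qquad G(y)-G(y')=(\kappa+O_k(\tau^n))(y-y').
\]
By the first formula, the tails of $X$ and $X'$ starting at the $i$-th run differ, in the coordinate $y$, by $G(0)(\rho^{s_i}-\rho^{s_i'})+O_k(\tau^{2n})$. By the second, prefixing $1^{s_j}22$ multiplies the difference by $\rho^{s_j}(\kappa+O_k(\tau^n))$. Finally, returning to the coordinate $x$ multiplies it by $\sqrt5+O_k(\tau^n)$.
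\end{proof}

The case $i=1$ and \eqref{e.cut} show that a cut $\cdots1^{n_0}221^{s}22|1^{s'}221^{n_0}\cdots$ with $s,s'\ge n_0$ has value
\begin{equation}\label{e.value}
3+\delta\big(\rho^{s'-n}-\rho^{s+2-n}+O_k(\tau^n)\big).
\end{equation}
For a standard sequence, write
\[
P_i=s_1+\dots+s_i,\qquad Q_i=2+s_0+s_{-1}+\dots+s_{1-i}.
\]

\begin{proposition}\label{p.sep}
Let $\theta$ be a standard sequence such that
\begin{equation}\label{e.generic}
P_i\ne Q_i\quad\text{and}\quad\max\{P_i,Q_i\}\le(i+0.9)n\qquad(1\le i\le4k).
\end{equation}
Let $\theta'$ be any standard sequence, with exponents $s'_j$, and let $1\le i\le4k$. If $s_j'\ne s_j$ for some $1-i\le j\le i$, then
\[
|\lambda_0(\theta)-\lambda_0(\theta')|\gg_k\tau^{\max\{P_i,Q_i\}}.
\]
\end{proposition}

\begin{proof}
We may take $i$ minimal, since this only strengthens the conclusion. Let $P_i',Q_i'$ be the sums attached to $\theta'$, so that $(P_i',Q_i')\ne(P_i,Q_i)$. Applying Lemma \ref{l.affine} to both terms of \eqref{e.cut}, we obtain
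\[
\lambda_0(\theta)-\lambda_0(\theta')=-c\kappa^{i-1}E+O_k\big(\tau^{(i+1)n}\big),\qquad E=\rho^{P_i}+\rho^{Q_i'}-\rho^{Q_i}-\rho^{P_i'} .
\]
In $E$, cancel any added and subtracted powers with the same exponent. As $P_i\ne Q_i$, at least one of $\rho^{P_i}$ and $-\rho^{Q_i}$ survives. Divide by a surviving term with least exponent. The quotient consists of $1$, at most one further term $\rho^a$ with $a\ge0$, and at most two terms $-\rho^b$ with $b\ge1$. It is therefore at least $1-\tau-2\tau^2>0.3$. Thus $|E|\ge0.3\,\tau^{\max\{P_i,Q_i\}}$, which dominates the error term by \eqref{e.generic}.
\end{proof}

\section{Local uniqueness and self-replication}\label{s.main}

\subsection{Construction of the periods}
A \emph{candidate} is a word
\[
w=221^{s_1}221^{s_2}\cdots221^{s_{2k}}
\]
satisfying the following conditions, in which indices are read modulo $2k$:
\begin{enumerate}
\item[(a)] $s_1=n$, the other exponents exceed $n$, and both $s_1+\dots+s_k$ and $s_{k+1}+\dots+s_{2k}$ are at most $(k+\frac15)n$;
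\item[(b)] $s_0$ is even, $s_2$ is odd, and $P:=s_1+\dots+s_{2k}$ is odd;
\item[(c)] $P_i\ne Q_i$ for $1\le i\le k$.
\end{enumerate}
The length $|w|=P+4k$ is odd. Write $w^*=22|1^{s_1}22\cdots221^{s_{2k}}$ and $\overline w=\cdots ww^*w\cdots$, and put
\[
\mu=\mu(w):=\lambda_0(\overline w),\qquad\eta=\eta(w):=\tau^{2P-n/2}.
\]
The integer $s_0+2-n$ is odd and lies between $3$ and $n/5+2$. So \eqref{e.value} gives
\begin{equation}\label{e.mu}
3+\delta<\mu-\eta<\mu+\eta<3+2\delta .
\end{equation}

The sequence $\overline w$ is standard and satisfies \eqref{e.generic}. Indeed, (a) gives $P_i,Q_i\le in+\frac45n+2$ for $i\le4k$. Moreover, $\Delta_i=P_i-Q_i$ satisfies $\Delta_0=-2$ and $\Delta_{2k-i}=\Delta_i=\Delta_{2k+i}$ for $0\le i\le 2k$, so it never vanishes, by (c).

\begin{lemma}\label{l.candidates}
There are $(\frac18+o(1))\mathcal N$ candidates.
\end{lemma}

\begin{proof}
Condition (a) says that $(s_j-n)_{2\le j\le k}$ and $(s_j-n)_{k<j\le2k}$ are vectors of positive integers with sum at most $n/5$. There are $(1+o(1))\mathcal N$ such pairs of vectors, and they are asymptotically equidistributed modulo $2$. Condition (b) imposes three independent congruences modulo $2$. Condition (c) removes $k$ hyperplanes, which contain $O_k(n^{2k-2})$ of the pairs.
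\end{proof}

\subsection{Local uniqueness}

\begin{theorem}[Local uniqueness]\label{t.unique}
At least half of the candidates $w$ have the following property. If $\theta$ is periodic and $|m(\theta)-\mu|<\eta$, then, up to shift and transposition, $\theta$ is standard and its exponents satisfy
\begin{equation}\label{e.agree}
s_j'=s_j\qquad(2-4k\le j\le4k-1).
\end{equation}
\end{theorem}

\begin{proof}
Discard $w$ if some rival $\theta$ has $|\lambda_0(\theta)-\mu(w)|<\eta(w)$. For rivals with the same core, the values $\lambda_0$ differ by $O(\tau^{(k+1/4)n})$, by \eqref{e.compare}. Also $\eta(w)\le\tau^{(k+1/4)n}$. On the other hand, Proposition \ref{p.sep} with $i=k$ shows that distinct candidates have
\[
|\mu(w)-\mu(w')|\gg_k\tau^{(k+1/5)n}.
\]
So each core makes us discard at most one candidate. We discard at most $\mathcal N/20$ in total, which is less than half by Lemma \ref{l.candidates}.

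Let $w$ be one of the remaining candidates, and let $\theta$ be as in the statement. By \eqref{e.mu}, after a shift and possibly a transposition, $\theta$ is critical and $\lambda_0(\theta)=m(\theta)$. It is not a rival, so it is standard by Lemma \ref{l.standard}. If \eqref{e.agree} failed, Proposition \ref{p.sep} with $i=4k-1$ would give $|m(\theta)-\mu|\gg_k\tau^{2P-n}$, because $P_{4k-1}=2P-s_0$ and $Q_{4k-1}=2P-n+2$. For large $n$ this exceeds $\eta$.
\end{proof}

\subsection{Self-replication}
For a sequence whose runs of $1$'s are numbered as above, let $\Lambda_j$ denote the value of the cut $22|11$ at the beginning of the run with index $2kj+1$. For $\overline w$, all the $\Lambda_j$ are equal to $\mu$.

\begin{theorem}[Self-replication]\label{t.replicate}
Let $w$ be a candidate. If $\theta$ is periodic and standard, satisfies \eqref{e.agree}, and has $m(\theta)<\mu+\eta$, then $\theta=\overline w$.
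\end{theorem}

\begin{proof}
Suppose that $\theta\ne\overline w$. Both sequences are periodic, so they differ somewhere to the left of the bar. As $\theta$ is admissible, it does not contain $121$. Hence the first difference on the left is a factor $21^{s_i'}22$ in place of $21^{s_i}22$, where $s_i'\ne s_i$ and $i\le1-4k$. Define $j\le-1$ by $2k(j-1)<i\le2kj$.

For $j\le r\le-1$, write the cut of $\theta$ that defines $\Lambda_r$ as $S_r^T22|11R_r$, and write $\overline w=S^T22|11R$. By \eqref{e.agree}, the words $R_r$ and $R$ agree for more than two periods. So \eqref{e.ones}--\eqref{e.cut} give
\[
\Lambda_r-\mu=D_r+O_k(\tau^{2P}),\qquad D_r:=[0;11S]-[0;11S_r].
\]
It suffices to find $r$ with $D_r\gg_k\tau^{2P-n}$, since then $\Lambda_r>\mu+\eta$, a contradiction.

\smallskip
\noindent\textbf{Case 1: $i\ne2k(j-1)+1$.}
Then $j\le-2$. The longest common prefixes of $S$ with $S_j$ and with $S_{j+1}$ differ in length by the odd number $|w|$, and they are followed by the same digits. So $D_j$ and $D_{j+1}$ have opposite signs. Both prefixes lie within the part of $\overline w$ from the run $i$ to the run $2k(j+1)$, which has at most $2P-n$ digits $1$. By \eqref{e.ones} and \eqref{e.compare}, the positive one of $D_j,D_{j+1}$ is $\gg_k\tau^{2P-n}$.

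\smallskip
\noindent\textbf{Case 2: $i=2k(j-1)+1$.}
Now $s_i=n$ and $s'_{i+1}=s_2>n$. By Lemma \ref{l.runs}, the runs $i$ and $i-1$ of $\theta$ have length at least $n_0$ and are separated by $22$. Suppose that $s_i'$ is odd and less than $n$. By \eqref{e.value}, the cut $1^{s_2}22|1^{s_i'}$ of $\theta^T$ then has value at least $3+(\varphi^4-1)\delta>3+2\delta$, which is impossible.

Hence $s_i'>n$, or $s_i'$ is even. In either case $[0;1^{s_i'}2\cdots]<[0;1^n2\cdots]$ by \eqref{e.compare}. In $11S$ and $11S_j$, the run $i$ is preceded by a common word of even length $|w|-n$. Therefore $D_j>0$, and $D_j\gg_k\tau^P\ge\tau^{2P-n}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t.dim}}
Fix a candidate $w$ given by Theorem \ref{t.unique}. By Theorem \ref{t.replicate}, the only Markov value of a periodic sequence that can lie in $(\mu-\eta,\mu+\eta)$ is $m(\overline w)$. Since $L$ is the closure of the set of such values,
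\begin{equation}\label{e.gap}
L\cap(\mu-\eta,\mu+\eta)\subset\{m(\overline w)\}.
\end{equation}

\begin{proposition}\label{p.cantor}
Let $\gamma=\gamma_1\gamma_2\cdots$, with $\gamma_i\in\{1,221^{n+1}\}$, contain infinitely many $2$'s. Then $\theta^\gamma:=\cdots www^*w\,1\,\gamma$ satisfies
\[
m(\theta^\gamma)=\lambda_0(\theta^\gamma)\in(\mu,\mu+\eta).
\]
\end{proposition}

\begin{proof}
The runs of $1$'s in $\theta^\gamma$ are separated by pairs $22$. Those with index $2kj+1$, $j\le1$, have length $n$, and all the others are longer. Every digit $2$ is next to the bar in a cut $1^s22|1^{s'}$ of $\theta^\gamma$ or of its transpose, and \eqref{e.value} applies to this cut.

If $s'>n$, the value is at most $3+\delta(\tau^2+\tau^3+o(1))<3+\delta$. If $s'=n$ and the cut is read in the transpose, then $s=s_2$. As $s_2+2-n$ is even and at most $n/5+2$, the value is again less than $3+\delta$. By \eqref{e.mu}, all these values are less than $\mu$.

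The remaining cuts have the values $\Lambda_j$, $j\le1$. To the left of such a cut, $\theta^\gamma$ agrees with $\overline w$. To the right, they agree for $(2-j)|w|-2$ digits, after which $\theta^\gamma$ has a $1$ and $\overline w$ has a $2$. Since $|w|$ is odd, \eqref{e.ones} and \eqref{e.compare} give
\[
\Lambda_1<\mu,\qquad\Lambda_0-\mu\asymp_k\tau^{2P},\qquad\Lambda_j-\mu=O(\tau^{3P})\quad(j<0).
\]
So $m(\theta^\gamma)=\Lambda_0=\lambda_0(\theta^\gamma)$, and this number lies in $(\mu,\mu+\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.dim}]
Let $n$ be the least odd integer with $2c\tau^n<\varepsilon$. Then $N=n+9$ satisfies $N=e^{c_0}|\log\varepsilon|+O(1)$. The map $[0;\gamma]\mapsto\lambda_0(\theta^\gamma)$ is the restriction to $K_n$ of a M\"obius map with no pole in $[0,1]$, so it is bi-Lipschitz. By Proposition \ref{p.cantor}, \eqref{e.gap} and \eqref{e.mu}, it sends all but countably many points of $K_n$ into $(M\setminus L)\cap(3,3+\varepsilon)$. Lemma \ref{l.dim} now gives
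\[
\dim_H\big((M\setminus L)\cap(3,3+\varepsilon)\big)\ge e^{c_0}\frac{W(N)}{N}.
\]
The derivative of $W(x)/x$ is $-W(x)^2/\big(x^2(1+W(x))\big)=O(x^{-2}\log x)$. Therefore
\[
e^{c_0}\frac{W(N)}{N}=\frac{W(e^{c_0}|\log\varepsilon|)}{|\log\varepsilon|}+O\left(\frac{\log|\log\varepsilon|}{|\log\varepsilon|^2}\right).\qedhere
\]
\end{proof}

\begin{remark}
Since $P\le(2k+1)n$, the radius $\eta$ in \eqref{e.gap} is at least $\varepsilon^{C}$ for an absolute constant $C$. The corresponding radius in \cite{ELMMV} is about $\varepsilon^{4(\log|\log\varepsilon|)^2}$.
\end{remark}

\end{document}
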